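\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathcal C}
\newcommand{\cb}{\mathbb C}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\opa}{\overline\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eb}{\mathbf e}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Sharp $L^p$ theory for the Cauchy--Riemann equation\\
on strictly $s$-convex domains of low regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\let\thefootnote\relax\footnotetext{{\it 2020 A.M.S. Classification}: 32W05,
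32F10, 32C37, 32T15. {\it Key words}: Cauchy--Riemann equation, exact support,
$L^p$ estimates, complex Hessian equation.}}

This paper determines how much of the $L^p$ theory of the Cauchy--Riemann
operator survives on strictly $s$-convex domains whose boundary is less than
twice differentiable.

The starting point is the main theorem of C.~Laurent-Thi\'ebaut
\cite[Th\'eor\`eme 0.1]{LT}. For $1<p<\infty$, if an $L^p_{loc}$ form is $\opa$ of
a current $S$, then it is $\opa$ of a $W^{1,p}_{loc}$ form supported in any given
neighbourhood of $\supp S$. In \cite[\S2]{LT} she avoids enlarging the support by
means of Serre duality. This gives an $L^p$ solution supported in $\ol D$ when $D$
is completely strictly $s$-convex with $\cc^\infty$ boundary. We obtain a
statement with exact support and the best possible Sobolev order, for every
boundary regularity from Lipschitz to $\cc^{1,1}$.

Throughout, $X$ is a complex manifold of dimension $n\ge2$, $E$ is a holomorphic
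vector bundle on $X$, $0\le r\le n$, $1\le s\le n$ and $0\le\alpha\le1$. By
convention $\cc^{1,0}$ means Lipschitz. Strict $s$-convexity in the class
$\cc^{1,\alpha}$ is introduced in Definition \ref{def}. It includes the $\cc^2$
strictly $s$-convex domains of Andreotti and Grauert, and for $s=1$ it means that
$D$ has a strictly plurisubharmonic defining function of class $\cc^{1,\alpha}$.
We write $x_+=\max(x,0)$, $\delta$ for the distance to $\pa D$, and $W^{\tau,p}$
for the Sobolev--Slobodeckij space, with $W^{0,p}=L^p$.

\begin{thm}\label{A}
Let $D\Subset X$ be strictly $s$-convex of class $\cc^{1,\alpha}$. Let $1<p<\infty$
and $1\le q\le n-s+1$, and assume that
$$\tau:=\frac12-(q-1)\Big(\frac1p-\frac12\Big)_+\frac{1-\alpha}{1+\alpha}\ \ge\ 0 .$$
If $f\in L^p_{r,q}(X,E)$ is $\opa$ of a current supported in $\ol D$, there is
$g\in W^{\tau,p}_{r,q-1}(X,E)$ with
$$\opa g=f,\qquad \supp g\subset\ol D,\qquad \|g\|_{W^{\tau,p}}\le C\|f\|_p ,$$
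where $C$ does not depend on $f$.
\end{thm}

This follows by duality from a Dolbeault isomorphism up to the boundary. For
$1\le p\le\infty$ and $1\le q\le n$ put
$$\sigma=\sigma(p,q):=\frac12-(n-q)\Big(\frac12-\frac1p\Big)_+\frac{1-\alpha}{1+\alpha}.$$
Call $(p,b)$ \emph{admissible} in degree $q$ if $1<p<\infty$ and $0\le b\le\sigma$,
or if $p\in\{1,\infty\}$ and $0\le b<\sigma$. Let $Z^{r,q}_{p,b}(D,E)$ be the Banach
space of $\opa$-closed $(r,q)$-forms $f$ on $D$ with $\delta^bf\in L^p$. Let
$B^{r,q}_{p,b}(D,E)$ consist of those which equal $\opa u$ for some $u\in L^p(D)$.
For $b=0$ the quotient is $H^{r,q}_{L^p}(D,E)$. Finally, let $H^{r,q}(\ol D,E)$ be
the inductive limit of the Dolbeault groups of the neighbourhoods of $\ol D$.

\begin{thm}\label{B}
Let $D\Subset X$ be strictly $s$-convex of class $\cc^{1,\alpha}$, let
$s\le q\le n$, and let $(p,b)$ be admissible in degree $q$. Then
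$B^{r,q}_{p,b}(D,E)$ is closed, and restriction
$$H^{r,q}(\ol D,E)\longrightarrow Z^{r,q}_{p,b}(D,E)/B^{r,q}_{p,b}(D,E)$$
is an isomorphism of finite dimensional spaces.
\end{thm}

A single domain shows that both exponents are exact, in all the degrees where the
problem is not elliptic.

\begin{thm}\label{C}
For every $n\ge2$ and $\alpha\in[0,1]$ there is a bounded strictly pseudoconvex
domain $D\subset\cb^n$ of class $\cc^{1,\alpha}$ (of class $\cc^1$ if $\alpha=0$)
with the following properties for all $0\le b<1$.

(i) If $1\le q\le n-1$, $1\le p\le\infty$ and $b>\sigma$, then $B^{0,q}_{p,b}(D)$ is
not closed. In particular $H^{0,q}_{L^p}(D)$ is not Hausdorff when $\sigma<0$.

(ii) If $2\le q\le n$, $1<p<\infty$ and $b>\tau$, there is $f\in L^p_{n,q}(\cb^n)$
which is $\opa$ of a current supported in $\ol D$, but of no $W^{b,p}$ form
supported in $\ol D$.
\end{thm}

Consequently, for $1\le p<\infty$, the equation $\opa u=f$ for $(0,q)$-forms is
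solvable in $L^p$ on all strictly pseudoconvex $\cc^{1,\alpha}$ domains of $\cb^n$
if and only if
$$(n-q)(1-2/p)(1-\alpha)\le 1+\alpha .$$
For $q=1$ and Lipschitz boundaries this reads $p\le2(n-1)/(n-2)$. Sup-norm
estimates hold for $\alpha>\frac{n-q-1}{n-q+1}$ and can fail for
$\alpha<\frac{n-q-1}{n-q+1}$. We do not decide the case of equality for $p=\infty$,
nor more generally the endpoint $b=\sigma$ for $p\in\{1,\infty\}$. Our solutions are
not given by linear operators.

The $L^p$ theory on smooth strictly pseudoconvex domains goes back to N.~Kerzman
\cite{Ke} and N.~{\O}vrelid \cite{Ov}; for $s$-convex domains see
\cite{HL,MV,LT,Am}. Z.~Shi and L.~Yao \cite{SY} obtained the Sobolev gain $1/2$ for
strictly pseudoconvex $\cc^2$ boundaries. X.~Gong and L.~Lanzani \cite{GL} and
L.~Yao \cite{Yao} reached $\cc^{1,1}$ boundaries under a hypothesis of strong
$\cb$-linear convexity. For Lipschitz boundaries there is an $L^2$ theory
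\cite{MS,CS}, and P.~Harrington and Y.~Zeytuncu \cite{HZ} reached some exponents
$p>2$. Transverse intersections of smooth domains have more structure, and the
results of \cite{MV} for them hold for all $p$. Theorem \ref{C} shows that this does
not extend to general Lipschitz domains.

The first part of the paper is local. Its main step, for $p>2$, is to use
solutions of the complex Hessian equation of order $n-q+1$ as weights in
H\"ormander's estimate. This is the source of the factor $n-q$. The second part
contains the Andreotti--Grauert theory, the duality argument and the example.

\section{Local $L^p$ theory on strictly $s$-convex domains}\label{s1}

In $\cb^n$ put $\omega=i\pa\opa|z|^2$. For $1\le k\le n$, let $\Gamma_k$ be the set of
real $(1,1)$-forms $\theta$ with $\theta^j\wedge\omega^{n-j}\ge0$ for $1\le j\le k$. By
G{\aa}rding's theory (see \cite[\S2]{Bl2}), $\Gamma_k$ is a closed convex cone which
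contains the semipositive forms, and
\begin{equation}\label{gar}
\theta_1\wedge\dots\wedge\theta_k\wedge\omega^{n-k}\ge0\qquad(\theta_1,\dots,\theta_k\in\Gamma_k).
\end{equation}
Taking $\theta_2,\dots,\theta_k$ of rank one shows that any $n-k+1$ eigenvalues of an
element of $\Gamma_k$ have a nonnegative sum. A continuous function is
\emph{$k$-subharmonic} if $i\pa\opa$ of its mollifications lies in $\Gamma_k$. This
class is stable under sums, regularized maxima, and composition with convex
nondecreasing functions.

\begin{defin}\label{def}
An open set $D\Subset X$ is \emph{strictly $s$-convex of class $\cc^{1,\alpha}$} if,
near $\pa D$, it is given by $\rho<0$ with $\rho\in\cc^{1,\alpha}$, and every point of
$\pa D$ is the origin of holomorphic coordinates in which, for some $c>0$,
\begin{equation}\label{hyp}
\rho-c|z|^2\ \text{ is $(n-s+1)$-subharmonic},\qquad
\pa\rho/\pa x_n\le-c\ \text{ a.e.}\quad(x_n=\re z_n).
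\end{equation}
\end{defin}

Suppose that $\rho$ is $\cc^2$, that $d\rho\neq0$ on $\pa D$, and that $i\pa\opa\rho$ has
$n-s+1$ positive eigenvalues. At a given boundary point, a linear change of
coordinates makes these eigenvalues equal to $1$ and the others arbitrarily small.
After a unitary rotation, \eqref{hyp} then holds.

For the rest of this section fix $s\le q\le n$ and put $k=n-q+1$. After a dilation,
assume that \eqref{hyp} holds near the ball $|z|\le5$, with $c\le1$. Then
$\rho-c|z|^2$ is $k$-subharmonic. Put $\Omega_R=\{|z|<R,\ \rho<0\}$, and let $\eb$ be
the unit vector in the $x_n$ direction.

We take the $d\bar z_J$ orthonormal. Let $\iota_j$ be contraction with
$\pa/\pa\bar z_j$, and put $\iota_\xi=\sum\xi_j\iota_j$, so that
$|\iota_\xi\beta|\le|\xi||\beta|$. The formal adjoint of $\opa$ in $L^2(e^{-\varphi})$ is
$\vartheta_\varphi=-\sum\iota_j(\pa_j-\pa_j\varphi)$. On $(0,q)$-forms put
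$$H_\varphi(\beta)=\sum_{j,l}(\pa_j\opa_l\varphi)\,\la\iota_j\beta,\iota_l\beta\ra .$$
The eigenvalues of $H_\varphi$ are the sums of $q$ eigenvalues of $i\pa\opa\varphi$.
Hence $H_\varphi\ge0$ when $\varphi$ is $k$-subharmonic. The word ``closed'', applied to
a form, means $\opa$-closed.

\subsection{Interior homotopy operators}

Let $\theta$ be a cut-off function in the unit ball, equal to $1$ near $0$. For
$L\in GL_n(\cb)$ put
$$K_Lu(z)=\frac{(n-1)!}{\pi^n}\int\theta(y)|y|^{-2n}\,\iota_{\ol{Ly}}\,u(z-Ly)\,dV(y).$$
The distribution $\frac{(n-1)!}{\pi^n}\sum\opa_j(\bar y_j|y|^{-2n})$ is the Dirac mass.
So there is a fixed test function $\eta$ in the unit ball such that
\begin{equation}\label{hom}
u=\opa K_Lu+K_L\opa u+M_Lu,\qquad M_Lu(z)=\int\eta(y)\,u(z-Ly)\,dV(y).
\end{equation}

Let $G$ be a bounded open set with boundary distance $\delta_G$. Let $\lambda(z)$ be a
regularized distance, with $\delta_G\lesssim\lambda\le\delta_G/4$ and
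$|\nabla^j\lambda|\lesssim\delta_G^{1-j}$. Put $Au(z)=K_{\lambda I}u(z)|_{\lambda=\lambda(z)}$.
By \eqref{hom} and the chain rule,
\begin{equation}\label{whit}
u=\opa Au+A\opa u+Ru,\qquad
Ru=\big(M_{\lambda I}u-\opa\lambda\wedge\pa_\lambda K_{\lambda I}u\big)\big|_{\lambda=\lambda(z)} .
\end{equation}
Near its singularity the kernel of $K_{\lambda I}$ does not depend on $\lambda$, so $R$
has a smooth kernel. For $x\in G$ let $B\subset B^*$ be the balls about $x$ of radii
$\delta_G(x)/8$ and $\delta_G(x)/2$. By scaling, for $1\le p\le\infty$ and $j\ge0$,
\begin{equation}\label{whitest}
\delta_G(x)^{-1}\|Au\|_{L^p(B)}+\delta_G(x)^{j+2n/p}\|\nabla^jRu\|_{L^\infty(B)}
\lesssim\|u\|_{L^p(B^*)} .
\end{equation}
For $1<p<\infty$ the Calder\'on--Zygmund theorem also gives
\begin{equation}\label{cz}
\|\nabla Au\|_{L^p(B)}\lesssim\|u\|_{L^p(B^*)} .
\end{equation}
These bounds can be summed over a Whitney covering, with any power of $\delta_G$ as
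a weight.

\subsection{A weighted estimate for $p\le2$}

In one variable, estimates with subharmonic weights for $p\le2$ are due to
Forn{\ae}ss and Sibony \cite{FS} and Berndtsson \cite{Be1}. We use an $L^2$ weight
built from the unknown itself, a device which appears for holomorphic extension
in \cite{BP}.

\begin{lem}\label{small}
Let $1<p\le2$. There are $a\ge1$ and $C$, depending only on $n,p,c$, with the
following property. Let $\Omega=\{\varrho<0\}$ be bounded, with $\varrho$ a smooth
defining function and $\varrho-c|z|^2$ $k$-subharmonic near $\ol\Omega$. Then every
closed $(0,q)$-form $f$ which is smooth on $\ol\Omega$ equals $\opa u$, where
$$\||\varrho|^au\|_{L^p(\Omega)}\le C\||\varrho|^{a+1/2}f\|_{L^p(\Omega)}.$$
\end{lem}

\begin{proof}
Put $\varphi=-M\log|\varrho|$ and $d\mu=e^{-\varphi}dV$, with $M$ to be chosen. Fix a test
$(0,q)$-form $\gamma$ in $\Omega$ and put $g=\vartheta_\varphi\gamma$. With $p'$ the conjugate
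exponent, we shall prove
\begin{equation}\label{dualest}
\Big|\int\la f,\gamma\ra d\mu\Big|\le C\Big(\int|f|^p|\varrho|^{1-p}d\mu\Big)^{1/p}\mathcal G,
\qquad \mathcal G=\Big(\int|g|^{p'}|\varrho|^{1+p'/2}d\mu\Big)^{1/p'} .
\end{equation}
The Hahn--Banach theorem then gives the lemma, with $ap=M+1-3p/2$.

\emph{Step 1: the weight.} Let $\nu_0=1-p/2$ and let $\eps>0$ be small. Choose a smooth
nonincreasing $\zeta$ on $[0,\infty)$, equal to $1$ on $[0,1/\eps]$ and to $0$ near
infinity, with $x\zeta'(x)\ge-\eps$. Put $\nu(x)=\nu_0\zeta(x)x/(\eps+x)$. Define $w$ by
$w(0)=\eps^{-\nu_0}$ and $xw'/w=-\nu$. Then $w(x)\ge(\eps+x)^{-\nu_0}$, with equality for
$x\le1/\eps$, and $w$ is constant near infinity. Moreover
\begin{equation}\label{w}
x\nu'\ge-\eps,\qquad 2\nu+(x\nu')_+\le2-p,\qquad(\eps+x)^{p/2}\le xw(x)+\eps^{p/2}.
\end{equation}
For the middle inequality, the left side is at most $\nu_0(3y-y^2)$, where
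$y=x/(\eps+x)\in[0,1]$.

Let $W'=w$. The Hessian of $\beta\mapsto W(|\beta|^2)$ lies between two positive
constants. So the functional $\int(W(|\beta|^2)-2\re\la\beta,\gamma\ra)d\mu$ has a minimizer
$\beta$ among the closed forms in $L^2(\mu)$. From now on $x=|\beta|^2$ and $w=w(x)$. The
form $w\beta-\gamma$ is orthogonal to all closed forms. Therefore
$$\vartheta_\varphi(w\beta)=g,\qquad\int\la f,\gamma\ra d\mu=\int\la f,w\beta\ra d\mu,\qquad
\int w|\beta|^2d\mu=\int\la\gamma,\beta\ra d\mu .$$
The last identity, \eqref{w} and H\"older's inequality show that $\int w|\beta|^2d\mu$
stays bounded as $\eps\to0$.

We also have $\beta\in W^{1,2}_{loc}$. Indeed, locally $\beta=\opa y$ with $y\in W^{1,2}$.
Apply a difference operator $\Delta_h$ to the equation
$\vartheta_0(e^{-\varphi}w\beta)=e^{-\varphi}g$, and test against $\chi^2\Delta_hy$, with $\chi$ a
cut-off function. The map $\beta\mapsto w\beta$ is Lipschitz and strongly monotone, so
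$\|\chi\Delta_h\beta\|_2^2\le C_\eps(|h|\,\|\chi\Delta_h\beta\|_2+|h|^2)$.

\emph{Step 2: an inequality for smooth closed forms.} In this step $\beta$ is any
smooth closed form. Let $\chi\ge0$ be a $\cc^{1,1}$ function with compact support in
$\Omega$ and with $\sqrt\chi$ Lipschitz. Put $\psi=-\log w(|\beta|^2)$ and
$\Phi=\varphi+\psi$, and write $\nabla'\beta=(\pa_j\beta)_j$, $\nabla''\beta=(\opa_j\beta)_j$. The
twisted Morrey--Kohn--H\"ormander identity \cite[Proposition 2.4]{St} reads
\begin{equation}\label{mkh}
\int\chi|\vartheta_\Phi\beta|^2e^{-\Phi}=\int\big(\chi|\nabla''\beta|^2+\chi H_\Phi(\beta)-H_\chi(\beta)
+2\re\la\iota_{\pa\chi}\beta,\vartheta_\Phi\beta\ra\big)e^{-\Phi}.
\end{equation}
We need a lower bound for $H_\psi(\beta)$. Split forms as $y=y^\parallel+y^\perp$, along
and orthogonally to $\cb\beta$. The Levi form of $-\log w(|\cdot|^2)$ at $\beta$ is
$\mathcal L(y)=(\nu/x)|y^\perp|^2+\nu'|y^\parallel|^2$. Put
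$a_l=(\nu/x)\la\opa_l\beta,\beta\ra$. For a constant field $Y=\sum\xi_j\pa_j$, direct
differentiation gives
$$Y\ol Y\psi=2\re\sum\xi_j\bar\xi_l\,\pa_ja_l+\mathcal L(Y\beta)-\mathcal L(\ol Y\beta).$$
At a given point take $\xi_j=(\iota_j\beta)_J$ and sum over the increasing multi-indices
$J$ of length $q-1$. Using $|\iota_\xi\beta|\le|\xi||\beta|$ on each component, we get
$$H_\psi(\beta)\ge2\re\sum\pa_ja_l\,\la\iota_j\beta,\iota_l\beta\ra-\eps|\nabla'\beta|^2
-\nu|(\nabla''\beta)^\perp|^2-(x\nu')_+|(\nabla''\beta)^\parallel|^2 .$$
Since $\beta$ is closed, $\sum_j\la\iota_j\beta,\iota_l\opa_j\beta\ra=\la\beta,\opa_l\beta\ra$. An
integration by parts therefore gives
$$\int\chi\sum\pa_ja_l\,\la\iota_j\beta,\iota_l\beta\ra e^{-\Phi}
=-\int\Big(\la\iota_{\pa\chi}\beta-\chi\vartheta_\Phi\beta,\iota_{\bar a}\beta\ra
+\chi\nu|(\nabla''\beta)^\parallel|^2\Big)e^{-\Phi},$$
and $|\iota_{\bar a}\beta|\le\nu|\nabla''\beta|$. Insert this in \eqref{mkh}. By \eqref{w}, the
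terms quadratic in $\nabla''\beta$ add up to at least $(p-1)\chi|\nabla''\beta|^2$. The
Cauchy--Schwarz inequality now yields
\begin{multline}\label{apriori}
\int\Big(\frac{p-1}2\chi|\nabla''\beta|^2+\chi H_\varphi(\beta)-H_\chi(\beta)\Big)w\,d\mu\\
\le C_p\int\Big(\frac\chi w|\vartheta_\varphi(w\beta)|^2+4w|\iota_{\pa\sqrt\chi}\,\beta|^2\Big)d\mu
+\eps\int\chi|\nabla'\beta|^2w\,d\mu .
\end{multline}
By mollification, this holds for the form $\beta$ of Step 1.

\emph{Step 3: conclusion.} Take $\chi=(|\varrho|-\lambda)_+^2$ with $\lambda>0$. The compactly
supported form $V=(\chi e^{-\varphi}w)^{1/2}\beta$ satisfies $\|\nabla'V\|_2=\|\nabla''V\|_2$.
Also $|\pa\sqrt w|\,|\beta|\le\frac14\sqrt w\,(|\nabla'\beta|+|\nabla''\beta|)$. It follows that
$$\int\chi|\nabla'\beta|^2w\,d\mu\le C\int\chi|\nabla''\beta|^2w\,d\mu+C'\int w|\beta|^2d\mu,$$
with $C$ and $C'$ independent of $\lambda$ and $\eps$. So the last term of \eqref{apriori}
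is absorbed, up to $O(\eps)$. As $\lambda\to0$, with dominated convergence,
$$\chi H_\varphi(\beta)-H_\chi(\beta)\to(M+2)|\varrho|H_\varrho(\beta)+(M-2)|\iota_{\pa\varrho}\beta|^2 .$$
Choose $M=4C_p+4$. Then
$$I:=\int|\varrho|w|\beta|^2d\mu\le C\int\varrho^2|g|^2(\eps+|\beta|^2)^{\nu_0}d\mu+O(\eps).$$
By H\"older's inequality and \eqref{w}, $I\le C(I+o(1))^{(2-p)/p}\mathcal G^2+o(1)$. Hence
$I\le C\mathcal G^{p'}+o(1)$ as $\eps\to0$. Finally, distinguishing $x\le1/\eps$ from
$x>1/\eps$, we have
$$w|\beta|\le(w|\beta|^2)^{1/p'}+\eps^{1/2}w|\beta|^2 .$$
Multiply by $|f|$, integrate, and apply H\"older's inequality. Letting $\eps\to0$ gives
\eqref{dualest}.
\end{proof}

\subsection{Estimates at a fixed scale}

Let $t>0$ be small and put $\ell=t^{1/(1+\alpha)}$, so that $t\le\ell\le\sqrt t$. All
constants below are independent of $t$. Mollifying $\rho$ with a radial kernel, at a
small fixed multiple of the scale $\ell$, gives a smooth $\rho_t$ which satisfies
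\eqref{hyp} and
\begin{equation}\label{moll}
|\rho_t-\rho|\le t/16,\qquad|\nabla\rho_t|\approx1,\qquad|\nabla^2\rho_t|\lesssim t/\ell^2 .
\end{equation}
Using a regularized maximum and Sard's theorem, choose a smooth $\varrho$ near the ball
$|z|\le3$ such that $\varrho-c|z|^2$ is $k$-subharmonic, $0$ is a regular value, and
$$|\varrho-\max(\rho+t/4,\ |z|^2-8)|\le t/8 .$$
Put
$$G_t=\{|z|<2,\ \rho<-t\},\qquad G'_t=\{|z|<5/2,\ \rho<-t/2\},\qquad\Omega=\{\varrho<0\}.$$
Then $G_t\subset G_t'\subset\Omega\Subset\Omega_3$. We have $|\varrho|\le|\rho|$ on $\Omega$ and
$|\varrho|\approx|\rho|$ on $G'_t$. On $\ol\Omega$ define
$$v=(1-\rho_t/t)^{-1}\approx(1+|\rho|/t)^{-1},\qquad 0<v\le1 .$$

Let $L_x$ be the linear map which is multiplication by $\ell$ on $\ker\pa\rho_t(x)$ and
by $t$ on the orthogonal complex line. Put $Q(x,\lambda)=\{x+L_xy:|y|<\lambda\}$. By
\eqref{moll}, the normals at points a distance $O(\ell)$ apart differ by $O(t/\ell)$, and
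\begin{equation}\label{slow}
\|L_y^{-1}L_x\|\lesssim1\ \text{ if }|x-y|\lesssim\ell,\qquad
|\rho_t-\rho_t(x)|\lesssim\lambda t\ \text{ on }Q(x,\lambda)\quad(\lambda\le1).
\end{equation}
Fix a small $\lambda_0$ and choose a maximal, necessarily finite, family of points
$x_i\in G_t$ with the $Q(x_i,\lambda_0)$ disjoint. By \eqref{slow}, for a suitable constant
$C_0$ the \emph{cells} $Q_i=Q(x_i,C_0\lambda_0)$ have the following properties. They have
bounded overlap. Each $Q(z,\lambda_0)$ with $z\in G_t$ lies in one of them. Their doubles
$Q_i^*$ lie in $G'_t$, and $|\rho|$ is constant on each of them up to a bounded factor.
Their common volume is denoted by $|Q|$.

\begin{lem}\label{cell}
Let $2\le p\le\infty$ and let $u\in L^2(G'_t)$ satisfy $\opa u=f$. Put
$y_i(u)=|Q|^{-1}\int_{Q_i}|u|^2v^{-2}$. There is $u'$ on $G_t$ with $\opa u'=f$ and
$$\|u'/v\|_{L^p(G_t)}\lesssim|Q|^{1/p}\,\|(y_i(u))_i\|_{p/2}^{1/2}+\ell\,\|f/v\|_{L^p(G'_t)} .$$
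\end{lem}

\begin{proof}
Take a partition of unity $(\chi_j)$ with bounded overlap, with $\chi_j$ supported in a
ball $B(b_j,\ell)$ and $|\nabla\chi_j|\lesssim1/\ell$. Let $K_j$ and $M_j$ be the operators in
\eqref{hom} for $L=\lambda L_{b_j}$, with $\lambda\ll\lambda_0$ fixed. Put
$$A'=\sum\chi_jK_j,\qquad R'=\sum(\chi_jM_j-\opa\chi_j\wedge K_j).$$
Then $u-\opa A'u=A'f+R'u$ is again a solution. Repeating this $N=2n+1$ times gives the
solution $u'=R'^Nu+\sum_{j<N}R'^jA'f$.

Since $\|L_x\|=\ell$, \eqref{slow} shows that both $R'$ and $A'/\ell$ are dominated by a
constant multiple of the positive operator
$$Th(z)=\int_{|y|<C\lambda}h(z+L_zy)\,|y|^{1-2n}dV(y).$$
By \eqref{slow} and Schur's test, $T$ is bounded on $L^p$. By Young's inequality, the
$N$-fold convolution of the truncated kernel $|y|^{1-2n}$ is bounded. So for $\lambda$
small and $z\in G_t$, only values on $Q(z,\lambda_0)$ enter $u'(z)$, and $|R'^Nu(z)|$ is at
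most a constant times the mean of $|u|$ over $Q(z,\lambda_0)$. The estimate follows.
\end{proof}

The next lemma is the heart of the proof. It rests on the following theorem of
S.-Y.~Li \cite{Li}, which is also a case of \cite[Theorem 1.1]{CP} with a large
multiple of $\varrho$ as subsolution. \emph{For every positive $F\in\cc^\infty(\ol\Omega)$
there is a $k$-subharmonic $h\in\cc^\infty(\ol\Omega)$ such that}
\begin{equation}\label{hess}
(i\pa\opa h)^k\wedge\omega^{n-k}=F\omega^n\ \text{ in }\Omega,\qquad h=0\ \text{ on }\pa\Omega .
\end{equation}
Fix a smooth convex nondecreasing function $\Theta$ on $\mathbb R$ with $\Theta(x)=0$ for
$x\le-2$ and $\Theta(x)=1+x$ for $x\ge-1/2$.

\begin{lem}\label{major}
Put $\Lambda=(t/\ell^2)^{k-1}|Q|$. Given numbers $w_i\ge0$, not all zero, there is a
$k$-subharmonic $\psi\in\cc^\infty(\ol\Omega)$ such that
$$e^{-\psi}\ge w_i\ \text{ on }Q_i,\qquad\int_\Omega e^{-\psi}v^{2k+1}dV\lesssim\Lambda\sum_iw_i .$$
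\end{lem}

\begin{proof}
Write $d\mu=v^{2k+1}dV$. We first show that for each nonempty set $J$ of indices there
is a $k$-subharmonic $h\in\cc^\infty(\ol\Omega)$ with
\begin{equation}\label{cap}
h\le0,\qquad h\le-2\ \text{ on }\bigcup_{i\in J}Q_i,\qquad\int_\Omega|h|^kd\mu\lesssim\Lambda\,\#J .
\end{equation}
The function $P_i=|(C_0\lambda_0L_{x_i})^{-1}(z-x_i)|^2-4$ vanishes on $\pa Q_i^*$ and is at
most $-3$ on $Q_i$. It satisfies $(i\pa\opa P_i)^k\wedge\omega^{n-k}=F_0\,\omega^n$, with a
constant $F_0\approx t^{-2}\ell^{-2(k-1)}$. Choose a smooth $F>0$ with $F>F_0$ on the $Q_i^*$
for $i\in J$, and with $\int F\lesssim F_0|Q|\,\#J$. Let $h$ solve \eqref{hess}. It is
subharmonic, so $h\le0$. At an interior maximum of $h-P_i$ in $Q_i^*$, \eqref{gar} would
give $F\le F_0$. Hence $h\le P_i$ on $Q_i^*$ for $i\in J$.

To estimate the integral we use an argument of B{\l}ocki \cite{Bl1}. For $1\le j\le k$,
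the form
$$T=(i\pa\opa v)^{j-1}\wedge(i\pa\opa h)^{k-j}\wedge\omega^{n-k}$$
is $d$-closed, and it is nonnegative by \eqref{gar}. Stokes' formula gives
$$\int(-h)^j\,i\pa\opa v\wedge T\le\int(v-1)\,i\pa\opa(-h)^j\wedge T
\le j\int(-h)^{j-1}\,i\pa\opa h\wedge T .$$
The boundary term omitted in the first inequality vanishes for $j\ge2$. For $j=1$ it
is a positive multiple of $\int_{\pa\Omega}(v-1)\,d^ch\wedge T\le0$. By iteration,
$$\int|h|^k(i\pa\opa v)^k\wedge\omega^{n-k}\le k!\int F\omega^n .$$
Now
$$i\pa\opa v=\frac{v^2}t\,i\pa\opa\rho_t+\frac{2v^3}{t^2}\,i\pa\rho_t\wedge\opa\rho_t,
\qquad i\pa\opa\rho_t-c\,\omega\in\Gamma_k .$$
So \eqref{gar} gives $(i\pa\opa v)^k\wedge\omega^{n-k}\gtrsim t^{-k-1}v^{2k+1}\omega^n$. Since
$t^{k+1}F_0|Q|\approx\Lambda$, this proves \eqref{cap}.

Normalize $\max w_i=1$. For $m\ge0$, let $h_m$ be given by \eqref{cap} for the set
$J_m=\{i:w_i>e^{-m-1}\}$. Put $\psi=\sum_{m=0}^{m_0}\Theta(h_m)$, with $m_0$ large. Each
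term lies in $[0,1]$. If $e^{-m-1}<w_i\le e^{-m}$, the terms of index at least $m$ vanish
on $Q_i$, so $e^{-\psi}\ge w_i$ there.

For $m\le m_0$ we have $\psi\ge m+1-\sum_{j\le m}|h_j|$. So at a point where $\psi<m$, some
$j\le m$ satisfies $|h_j|>\frac12(m-j+1)^{-2}$. By \eqref{cap} and Chebyshev's inequality,
$$\int e^{-\psi}d\mu\le e^{-m_0}\mu(\Omega)+\sum_{m=1}^{m_0}e^{1-m}\mu\{\psi<m\}
\lesssim e^{-m_0}\mu(\Omega)+\Lambda\sum_{0\le j\le m}e^{-m}(m-j+1)^{2k}\,\#J_j .$$
The last sum is $\lesssim\sum_je^{-j}\#J_j\lesssim\sum_iw_i$. It remains to take $m_0$ large
enough.
\end{proof}

\begin{prop}\label{scale}
Let $1<p\le\infty$. There is $M$ such that, for small $t$ and every smooth closed
$(0,q)$-form $f$ on $\Omega_3$, the equation $\opa u=f$ has a solution on $G_t$ with
$$\big\|(|\rho|/t)\,u\big\|_{L^p(G_t)}\lesssim t^\sigma\big\|(1+|\rho|/t)^Mf\big\|_{L^p(\Omega_3)} .$$
\end{prop}

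\begin{proof}
For $p\le2$ we have $\sigma=1/2$, and it suffices to apply Lemma \ref{small} on $\Omega$.

Let $p>2$ and $1/a+2/p=1$. We pass from weighted $L^2$ estimates to an $L^p$ estimate
by duality, in the spirit of Rubio de Francia \cite{RdF}. Let $\kappa_i\ge0$ satisfy
$\sum\kappa_i^a=1$. Take $\psi$ from Lemma \ref{major} with $w_i=\kappa_i^a$, and put
$\varphi=\psi/a+2\log v$. Then $H_\varphi(\beta)\ge2c(v/t)|\beta|^2$. Since $H_\varrho\ge0$, the
boundary term of the Morrey--Kohn--H\"ormander identity on $\Omega$ is nonnegative. So
H\"ormander's estimate \cite{Hor,Ho} provides a solution $u$ on $\Omega$ with
$$\int_\Omega|u|^2v^{-2}e^{-\psi/a}\le\frac t{2c}\int_\Omega|f|^2v^{-3}e^{-\psi/a}.$$
Bounded overlap, H\"older's inequality and Lemma \ref{major} give
\begin{equation}\label{minimax}
\sum\kappa_iy_i(u)\le\mathcal B:=Ct\,|Q|^{-1}\Lambda^{1/a}\,\|v^{-k-2}f\|_{L^p(\Omega)}^2 .
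\end{equation}

We may assume $\mathcal B>0$. Consider the set of vectors $y$ such that some solution
$u\in L^2(\Omega)$ has $y_i(u)\le y_i$ for all $i$. This set is convex. If it missed the
ball $\|y\|_{p/2}\le2\mathcal B$, a separating hyperplane would give $\kappa\ge0$ with
$\|\kappa\|_a=1$ and $\sum\kappa_iy_i(u)\ge2\mathcal B$ for all solutions $u$. That contradicts
\eqref{minimax}. Hence one solution satisfies
$$|Q|^{2/p}\|(y_i(u))_i\|_{p/2}\lesssim t\,(t/\ell^2)^{(k-1)/a}\|v^{-k-2}f\|_p^2
=t^{2\sigma}\|v^{-k-2}f\|_p^2 .$$
Lemma \ref{cell} completes the proof, because $\ell\le\sqrt t\le t^\sigma$.
\end{proof}

\subsection{Summation over the scales}

We now use a reproducing formula with one-sided kernels, of the kind introduced
by Rychkov \cite{Ry} and applied to $\opa$ in \cite{SY}.

\begin{thm}\label{local}
Let $(p,b)$ be admissible in degree $q$. If $f$ is a closed $(0,q)$-form on $\Omega_5$
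with $\delta_{\Omega_5}^bf\in L^p(\Omega_5)$, then $f=\opa u$ on $\Omega_1$ for some
$u\in L^p(\Omega_1)$.
\end{thm}

\begin{proof}
By \eqref{whit} and \eqref{whitest} on $\Omega_5$, we have $f=\opa Af+Rf$ with $Af\in L^p$.
If $p=1$, then $\delta_{\Omega_5}^{1/2}Rf\in L^{p_1}$ for some $p_1>1$, by \eqref{whitest}
and because $b<1/2$. So we may assume $p>1$. On $\Omega_4$ we have
$\delta_{\Omega_5}\approx|\rho|$. Replacing $f$ by $Rf$, we may therefore assume that $f$ is
smooth and that
$$\Phi:=|\rho|^{b+N}|\nabla^Nf|\in L^p(\Omega_4),$$
where $N\ge M+1$ is an integer and $M$ comes from Proposition \ref{scale}.

Choose a test function $m$ on $(1/c,2/c)$ with integral $1$ and with vanishing moments
of orders $1,\dots,N-1$. Put $S_th(z)=\int h(z+tx\eb)\,m(x)\,dx$. These operators commute
with $\opa$ and with one another. Let $t$ run through $t_02^{-j}$, $j\ge0$, with $t_0$
small, and put $f_t=(S_t-S_{2t})f$ on $\Omega_3$. Then, locally uniformly on $\Omega_1$,
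\begin{equation}\label{cald}
f=S_{2t_0}(S_{2t_0}f)+\sum_t(S_t+S_{2t})f_t .
\end{equation}
For $z\in\Omega_3$ and $1/c\le x\le4/c$, \eqref{hyp} gives
$t<|\rho(z+tx\eb)|\approx t+|\rho(z)|$. In particular the values of $S_th$ and $S_{2t}h$ on
$\Omega_1$ depend only on $h|_{G_t}$. The form $S_{2t_0}f$ is bounded on $\Omega_3$, so
Proposition \ref{scale} gives an $L^p$ primitive of the first term of \eqref{cald}.

The vanishing moments give $|f_t(z)|\lesssim t^N\int_{1/c}^{4/c}|\nabla^Nf(z+tx\eb)|\,dx$.
Hence
$$\|(1+|\rho|/t)^Mf_t\|_{L^p(\Omega_3)}\lesssim t^{-b}c_t,\qquad
c_t:=\|(t/|\rho|)\Phi\|_{L^p(\Omega_4\cap\{\rho<-t\})},$$
and $\|(c_t)_t\|_p\lesssim\|\Phi\|_p$. Let $u_t$ be the solution for $f_t$ given by
Proposition \ref{scale}, and put $U_t=(S_t+S_{2t})u_t$. For dyadic $t'$ we claim that
$$\|U_t\|_{L^p(\Omega_1\cap\{t'<|\rho|\le2t'\})}\lesssim
\min\big(t/t',\,(t'/t)^{1/p}\big)\,t^{\sigma-b}c_t .$$
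For $t'\ge t$ this comes from the weight $|\rho|/t$. For $t'<t$, consider a real line
parallel to $\eb$. It meets the layer in length at most $t'/c$. On it, $|U_t|$ is
bounded by $Ct^{-1/p}$ times the $L^p$ norm of $u_t$ along the line. This proves the
claim.

If $p<\infty$, Young's inequality for sequences shows that $\sum U_t$ converges in
$L^p(\Omega_1)$, even when $b=\sigma$. If $p=\infty$, it converges because $b<\sigma$. Its
$\opa$ is the sum in \eqref{cald}.
\end{proof}

\section{Global $L^p$ cohomology and duality}\label{s2}

Let $D\Subset X$ be strictly $s$-convex of class $\cc^{1,\alpha}$, and fix Hermitian metrics
on $X$ and $E$. We use the Dolbeault isomorphism between $L^p_{loc}$ cohomology and
smooth cohomology \cite[Proposition 1.1]{LT}. It holds for $1\le p\le\infty$, since
\eqref{hom} gives the Dolbeault lemma in $L^p_{loc}$.

\subsection{Andreotti--Grauert theory in $L^p$}

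We follow Grauert's bumping method, as in \cite{Ke,HL,LT}. Choose finitely many charts
as in Section \ref{s1}, over which $E$ is trivial, whose unit balls $U_1,\dots,U_m$ cover
$\pa D$. Choose test functions $\theta_i\ge0$ in $U_i$ with $\sum\theta_i>0$ on $\pa D$, and
test functions $\chi_i$ in $U_i$ equal to $1$ near $\supp\theta_i$. For small $\eps_i\ge0$,
the function $\rho-\sum\eps_i\theta_i$ satisfies \eqref{hyp} in the same charts, with $c/2$
in place of $c$. So Theorem \ref{local} applies, coefficientwise, to all the sets
$$D(\eps_1,\dots,\eps_m)=D\cup\Big\{\rho<\sum\eps_i\theta_i\Big\}.$$
When all the $\eps_i$ are positive, this set contains $\ol D$.

\begin{prop}\label{finite}
Let $q\ge s$ and let $(p,b)$ be admissible in degree $q$. There is a neighbourhood $D^*$
of $\ol D$ such that every element of $Z^{r,q}_{p,b}(D,E)$ is congruent, modulo
$B^{r,q}_{p,b}(D,E)$, to a smooth closed form on $D^*$. Moreover $B^{r,q}_{p,b}(D,E)$ is
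closed and of finite codimension.
\end{prop}

\begin{proof}
Let $f\in Z^{r,q}_{p,b}$. By Theorem \ref{local} and the Dolbeault lemma, $f$ has local
primitives $u_j\in L^p$ on the sets of a finite covering of $\ol D$. If $(\zeta_j)$ is a
subordinate partition of unity, then
$$f_0=f-\opa\sum\zeta_ju_j=-\sum\opa\zeta_j\wedge u_j\in L^p(D).$$
Put $D_i=D(\eps,\dots,\eps,0,\dots,0)$, with $i$ entries equal to a fixed small $\eps>0$.
Given a closed $f_{i-1}\in L^p(D_{i-1})$, solve $\opa u=f_{i-1}$ in $L^p(D_{i-1}\cap U_i)$.
The form $f_i=f_{i-1}-\opa(\chi_iu)$ vanishes near $\supp\theta_i$, so it extends by zero to
a closed $L^p$ form on $D_i$. On $D^*=D_m$, the form $f_m$ is smooth modulo
$\opa L^p_{loc}$. This proves the first assertion.

Let $u$ range over the Banach space $\{u\in L^p(D):\opa u\in Z^{r,q}_{p,b}\}$, and $f^*$ over
the Fr\'echet space of smooth closed forms on $D^*$. We have shown that
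$(u,f^*)\mapsto\opa u+f^*|_D$ maps onto $Z^{r,q}_{p,b}$. The map $f^*\mapsto f^*|_D$ is
compact. By L.~Schwartz's theorem, a compact perturbation of a surjection of
Fr\'echet spaces has closed range of finite codimension.
\end{proof}

\begin{prop}\label{approx}
Let $q\ge s$ and $p<\infty$, and let $(p,0)$ be admissible in degree $q$. Let $f$ be a
smooth closed $(r,q)$-form near $\ol D$, and let $u\in L^p(D)$ satisfy $\opa u=f$. Then $u$
is a limit in $L^p(D)$ of $L^p$ solutions of the same equation which are defined on
neighbourhoods of $\ol D$.
\end{prop}

\begin{proof}
Choose the charts inside the domain of $f$. We make one $\eps_i$ positive at a time. Let
$u$ be a solution on one of the sets above, say $D_0$, with defining function $\rho_0$.
Put $D_\eps=D_0\cup\{\rho_0<\eps\theta_i\}$. It suffices to approximate $u$ in $L^p(D_0)$ by
solutions on sets $D_\eps$ with $\eps>0$ small. Fix one such set $D'$.

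Let $u_0$ be a smooth primitive of $f$ in the $i$-th chart, and put $h=u-u_0$. Let
$\mathcal A$ be the vector space of closed forms which are defined and $L^p$ on
$U_i\cap\{\rho_0<\lambda\}$ for some $\lambda>0$. By \eqref{hyp}, the translates
$h_\lambda=h(\cdot+\lambda\eb)$ belong to $\mathcal A$. They tend to $h$ in $L^p(D_0\cap U_i)$ as
$\lambda\to0$. For $h'\in\mathcal A$, the form
$$u[h']=(1-\chi_i)u+\chi_i(u_0+h')$$
is defined on $D_\eps$ for small $\eps$, and
$$\opa u[h']=f+e[h'],\qquad e[h']=\opa\chi_i\wedge(h'-h).$$
The error $e[h']$ extends by zero from $D_0$ to a closed form on $D'$.

By Proposition \ref{finite}, $H^{r,q}_{L^p}(D',E)$ is Hausdorff and finite dimensional.
The classes of the forms $e[h']$ make up an affine subspace of it. This subspace
contains $0$, because $e[h_\lambda]\to0$. Choose a linear right inverse of the map
$h'\mapsto[\opa\chi_i\wedge h']$ on its finite dimensional range. Subtracting from $h_\lambda$
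the image of the class of $e[h_\lambda]$, we get $h'_\lambda\in\mathcal A$ such that
$h'_\lambda\to h$ and $e[h'_\lambda]$ is exact in $L^p(D')$. By the open mapping theorem,
$e[h'_\lambda]=\opa y_\lambda$ with $y_\lambda\to0$ in $L^p(D')$. The forms
$u[h'_\lambda]-y_\lambda$ are the required solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{finite} gives everything except injectivity. Suppose that a smooth
closed form near $\ol D$ has a primitive in $L^p(D)$. By Proposition \ref{approx}, applied
with the exponent $2$ if $p=\infty$, it has a primitive near $\ol D$. By the Dolbeault
isomorphism, it has a smooth one there.
\end{proof}

\begin{cor}\label{van}
Suppose that $X$ is Stein and $s=1$, or that $D$ is completely strictly $s$-convex in
the sense of \cite[\S2.2]{LT}. Then $H^{r,q}(\ol D,E)=0$ for $q\ge s$. Hence
$H^{r,q}_{L^p}(D,E)=0$ whenever $q\ge s$ and $(p,0)$ is admissible in degree $q$.
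\end{cor}

\begin{proof}
In the first case the sets $D(\eps,\dots,\eps)$ are locally pseudoconvex, hence Stein by
the theorem of Docquier and Grauert. In the second case the sets $\{\rho<\eps\}$ are
$s$-complete, so their cohomology vanishes in degrees $q\ge s$ \cite{AG}. In both cases
they form a basis of neighbourhoods of $\ol D$.
\end{proof}

\subsection{Duality}

If $f$ is $\opa$ of a current supported in $\ol D$, then
\begin{equation}\label{orth}
\int f\wedge h=0\quad\text{for every smooth closed $E^*$-valued $(n-r,n-q)$-form $h$ near }\ol D .
\end{equation}
Theorem \ref{A} is therefore contained in the following statement.

\begin{thm}\label{cauchy}
Let $p$, $q$ and $\tau\ge0$ be as in Theorem \ref{A}. The conclusion of that theorem holds
for every $f\in L^p_{r,q}(X,E)$ which is supported in $\ol D$ and satisfies \eqref{orth}.
\end{thm}

\begin{proof}
Note that $n-q+1\ge s$ and $\tau=\sigma(p',n-q+1)$. A closed $L^{p'}$ form near $\ol D$ is
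the sum of a smooth closed form and of $\opa y$ with $y\in L^{p'}_{loc}$. By Friedrichs'
lemma it is an $L^{p'}$ limit of smooth closed forms near $\ol D$. So \eqref{orth} and
Proposition \ref{approx}, with right-hand side $0$, show that $\int_Df\wedge h=0$ for all
closed $h\in L^{p'}_{n-r,n-q}(D,E^*)$.

By Proposition \ref{finite}, the space $B^{n-r,n-q+1}_{p',\tau}(D,E^*)$ is closed. Hence
the functional $\opa h\mapsto\int_Df\wedge h$ is well defined on it, and is bounded by
$C\|f\|_p\|\delta^\tau\opa h\|_{p'}$. The Hahn--Banach theorem gives a form $g_0$ on $D$ with
$\|\delta^{-\tau}g_0\|_p\lesssim\|f\|_p$ and
$$\int_Df\wedge h=(-1)^q\int_Dg_0\wedge\opa h$$
for all smooth $h$ on $X$. The boundary $\pa D$ has measure zero. So $g_0$, extended by
zero, solves $\opa g_0=f$ on $X$.

It remains to improve the interior regularity. Take a partition of unity $(\zeta_j)$ on
$\ol D$, subordinate to coordinate balls $V_j$ over which $E$ is trivial. Let $A_j$ and
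$R_j$ be the operators \eqref{whit} for $D\cap V_j$. Put $y=\sum\zeta_jA_jg_0$ and
$$g=g_0-\opa y=\sum\zeta_j(A_jf+R_jg_0)-\sum\opa\zeta_j\wedge A_jg_0 .$$
By \eqref{whitest} and \eqref{cz},
$$\|\delta^{-1}y\|_p+\|\delta^{-\tau}g\|_p+\|\delta^{1-\tau}\nabla g\|_p\lesssim\|f\|_p .$$
Cutting $y$ off near $\pa D$, we see from the first bound that $\opa$ commutes with the
extension of $y$ by zero. So $g$, extended by zero, solves $\opa g=f$ on $X$.

Finally let $\tau>0$, and put $\delta=0$ outside $D$. In a chart, consider the integral
$\iint|g(z)-g(z')|^p|z-z'|^{-2n-\tau p}$. The pairs with
$2|z-z'|<\max(\delta(z),\delta(z'))$ contribute $O(\|\delta^{1-\tau}\nabla g\|_p^p)$. The other
pairs contribute $O(\|\delta^{-\tau}g\|_p^p)$.
\end{proof}

\begin{cor}
Let $D$ be as in Corollary \ref{van}, and let $1<p<\infty$, $1\le q\le n-s$ and $\tau\ge0$.
Every closed $f\in L^p_{r,q}(X,E)$ supported in $\ol D$ is $\opa$ of a $W^{\tau,p}$ form
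supported in $\ol D$.
\end{cor}

\begin{proof}
The forms $h$ in \eqref{orth} are exact near $\ol D$, so \eqref{orth} follows from
$\opa f=0$.
\end{proof}

\subsection{Optimality of the exponents}

We insert a sequence of bad weights into a Hartogs domain, as Forn{\ae}ss and Sibony
\cite{FS} and Berndtsson \cite{Be2} did for weakly pseudoconvex domains. Our weights
concentrate on a complete intersection of codimension $n-q$. For $q=1$, the
obstruction they produce is the Euler--Jacobi residue relation. Put $m=n-1$.

\begin{lem}\label{model}
Fix $1\le q\le m$ and $0<\eps<1/4$, and put $d=n-q$. There are a constant $C$ and a
$(0,q)$-form $\phi=\opa u_0$ on $\cb^m$, with $u_0$ a test form, such that the following
holds. For all small $\lambda>0$ there are a smooth plurisubharmonic function $\Psi$ on
$\cb^m$ and a test $(m,d-1)$-form $a$ supported in $\{|Z|\le\lambda^{-\eps}\}$ with
\begin{gather}
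(d-\eps)\log\lambda\le\Psi\le C\log(2+|Z|),\qquad|\nabla^j\Psi|\le C\lambda^{-j}\quad(j=1,2),
\label{m1}\\
|\Psi|\le C\ \text{ on }\supp\phi,\qquad\int\phi\wedge a=1,\label{m2}\\
\|e^\Psi a\|_1\le C\lambda^{-2d},\qquad
\|e^\Psi\opa a\|_{p'}\le C\lambda^{d(1-2/p)-\eps}\quad(1\le p\le\infty).\label{m3}
\end{gather}
\end{lem}

\begin{proof}
Fix an integer $N$ with $\eps N\ge2m+2+3d/\eps$. By Bertini's theorem there are
polynomials $P=(P_1,\dots,P_d)$ of degree $N$ which cut out transversally a smooth
subvariety of $\mathbb P^m$. We may assume $P(0)=0$. Put $\la Z\ra=(1+|Z|^2)^{1/2}$ and
$\nu=|P|/\la Z\ra^N$. The function $\nu^2$ is smooth on $\mathbb P^m$, and $\nu$ is
comparable to the Fubini--Study distance to the subvariety. In particular
\begin{equation}\label{tube}
\int_{\{\nu\le2\lambda\}}\la Z\ra^{-2m-2}dV\lesssim\lambda^{2d}.
\end{equation}
The function
$$\Psi=\frac{d-\eps}2\log\big(|P|^2+\lambda^2\la Z\ra^{2N}\big)$$
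is plurisubharmonic and satisfies \eqref{m1}.

Let $B=|y|^{-2d}\sum_j(-1)^{j-1}\bar y_j\bigwedge_{l\ne j}d\bar y_l$ be the
Bochner--Martinelli form, which is closed on $\cb^d\setminus\{0\}$. Then
$|P^*B|\lesssim\nu^{1-2d}\la Z\ra^{-dN}$. Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,1]$
and $\chi=1$ on $[2,\infty)$. Let $\theta$ be a cut-off function in the unit ball, equal to
$1$ for $|Z|\le1/2$. Put
$$a=\theta(\lambda^\eps Z)\,\chi(\nu/\lambda)\,P^*B\wedge dZ_1\wedge\dots\wedge dZ_m .$$
Then $e^\Psi|a|\lesssim\lambda^{1-2d}\la Z\ra^{-\eps N}$, and
$$e^\Psi|\opa a|\lesssim\la Z\ra^{-\eps N}\big(\lambda^{-d-\eps}\,\mathbf 1_{\{\nu\le2\lambda\}}
+\lambda^{1-2d}\,\mathbf 1_{\{2|Z|\ge\lambda^{-\eps}\}}\big).$$
By \eqref{tube}, the first term has $L^{p'}$ norm $O(\lambda^{-d-\eps+2d/p'})$. By the choice
of $N$, the second has norm $O(\lambda^d)$. This proves \eqref{m3}.

Near $0$, complete $y=P(Z)$ to holomorphic coordinates $(y,y')$, with $y'\in\cb^{q-1}$.
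Write $dZ_1\wedge\dots\wedge dZ_m=J\,dy\wedge dy'$. Put
$$u_0=J^{-1}\theta_1(y)\theta_2(y')\,d\bar y'_1\wedge\dots\wedge d\bar y'_{q-1},$$
where $\theta_1,\theta_2\ge0$ have small supports and equal $1$ near $0$. In $\phi=\opa u_0$
only $\theta_1$ is differentiated, so $\phi$ vanishes near $\{P=0\}$. For small $\lambda$, the
integral $\int\phi\wedge a$ is independent of $\lambda$, and it is nonzero by the
Bochner--Martinelli formula. Multiplying $u_0$ by a constant gives \eqref{m2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Besides the models of Lemma \ref{model} we use \emph{trivial models}. In these,
$\Psi=0$ and $\lambda=1$, and $u_0$, $a$ are any test forms in the unit ball with
$\int\opa u_0\wedge a=1$. When $\alpha=1$ we use only trivial models.

\emph{The domain.} Given a model, a point $z_0\in\cb^m$ with $|z_0|<1/10$, and a large
integer $K$, put
$$t=1/K,\qquad h=\sqrt t\,\lambda^\eps,\qquad Z=(z-z_0)/h .$$
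For a trivial model put $\varpi=0$. For a model of Lemma \ref{model}, put
$\varkappa=\frac1{1+\alpha}-\frac12>0$, choose $\lambda=t^{(1-2\eps)\varkappa}$, and set
$$\varpi(z)=t\,\Theta\Big(2\Psi(Z)-2(d-\eps)\log\lambda-\frac{|z-z_0|^2}{2t}\Big).$$
By \eqref{m1}, $\varpi$ is supported where $|z-z_0|^2\lesssim t\log(1/t)$. On the ball
$|z-z_0|\le\sqrt t$ the argument of $\Theta$ is at least $-1/2$, so $\Theta$ is affine there.
Since $\Theta$ is convex and $0\le\Theta'\le1$, we have $i\pa\opa\varpi\ge-\omega/2$.

Moreover $|\nabla^j\varpi|\lesssim t(h\lambda)^{-j}$ for $j=1,2$, and
$h\lambda\ge t^{1/(1+\alpha)-\eps\varkappa}$. By interpolation,
$$\|\varpi\|_{\cc^{1,\alpha}}\lesssim t(h\lambda)^{-1-\alpha}\longrightarrow0\qquad(t\to0).$$

Choose a sequence of models with $\eps_j\to0$, in which each degree $q$ and each kind of
model in use occur together infinitely often. Choose distinct nonzero centres
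$z_j\to0$. Then take $t_j$ so small that the balls carrying the $\varpi_j$ are disjoint
and lie in $\{0<|z|<1/5\}$, and that $\sum\|\varpi_j\|_{\cc^{1,\alpha}}$ is small. Put
$$\Phi=-\log(1-|z|^2)+\sum\varpi_j,\qquad
D=\{(z,w)\in\cb^m\times\cb:\ |z|<1,\ |w|^2<e^{-\Phi(z)}\}.$$
The defining function $|w|^2-(1-|z|^2)e^{-\sum\varpi_j}$ is of class
$\cc^1\cap\cc^{1,\alpha}$. It is $\cc^1$ close to that of the unit ball, and equal to it for
$|z|\ge1/5$. For $|z|\le1/5$ we have $|\pa\Phi|\le1/2$, and so
$$i\pa\opa(-e^{-\Phi})=e^{-\Phi}(i\pa\opa\Phi-i\pa\Phi\wedge\opa\Phi)\ge e^{-\Phi}\omega/4 .$$
This holds for the finite partial sums, and hence for their limit. So $D$ is strictly
pseudoconvex.

\emph{The forms.} Fix $j$ and omit it from the notation. On the ball
$|z-z_0|\le\sqrt t$, which contains the supports of $u_0(Z)$ and $a(Z)$, there is a
holomorphic affine function $H$ with
$$K\Phi/2=\re H+\Psi(Z)+O(1).$$
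Put $\xi=-K(\log|w|^2+\Phi)$, which is positive on $D$. Over this ball we have
$\delta\lesssim t\xi$ and $|w^Ke^H|\approx e^{-\xi/2-\Psi}$. Pull $\phi$ and $a$ back by
$z\mapsto Z$, and define
$$F=w^Ke^H\phi=\opa(w^Ke^Hu_0),\qquad S=w^{-K-1}e^{-H}\,\opa\chi(\xi)\wedge dw\wedge a .$$
Thus $F$ is a smooth exact $(0,q)$-form on $\cb^n$, and $S$ is a test $(n,n-q)$-form in
$D$. Integrating first in $w$ gives
\begin{equation}\label{pair}
\Big|\int_DF\wedge S\Big|=2\pi .
\end{equation}
On $\supp S$ we have $1\le\xi\le2$ and $|\opa\xi|\lesssim1/t$. The area element in $w$,
integrated over the angle, is $O(t\,d\xi)$. So \eqref{m2} and \eqref{m3} give
\begin{gather*}
\|\delta^bF\|_{L^p(D)}\lesssim t^{b+1/p}h^{2m/p-q},\qquad\|S\|_1\lesssim h^q\lambda^{-2d},\\
\|\opa S\|_{p'}\lesssim t^{-1/p}h^{q-1-2m/p}\lambda^{d(1-2/p)-\eps}.
\end{gather*}
Let $\|S\|_*$ be the norm of $S$ as a functional on $\cc^{n+1}$ forms on a large ball.
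The rotation $w\mapsto e^{i\theta}w$ multiplies $S$ by $e^{-iK\theta}$. Integrating by parts
$n+1$ times in $\theta$ gives $\|S\|_*\lesssim t^{n+1}\|S\|_1$. Since $\lambda\ge\sqrt t$,
$$\|\delta^bF\|_p\big(\|\opa S\|_{p'}+\|S\|_*\big)\le
C\big(t^{b-1/2}\lambda^{d(1-2/p)-2\eps}+t\big).$$
Here $C$ depends on the model, but not on $t$, on $p\in[1,\infty]$ or on $b\in[0,1]$. We
also require of $t_j$ that $C\le t_j^{-\eps_j}$.

Now fix $q$, $p$ and $b>\sigma(p,q)$. If $\sigma=1/2$, let $j$ run through the trivial models
of degree $q$. Otherwise let it run through the other models of degree $q$. In both
cases $t^{b-1/2}\lambda^{d(1-2/p)-2\eps}=t^{b-\sigma+O(\eps)}$. Hence
\begin{equation}\label{zero}
\|\delta^bF_j\|_p\big(\|\opa S_j\|_{p'}+\|S_j\|_*\big)\longrightarrow0 .
\end{equation}

\emph{Proof of (i).} If $B^{0,q}_{p,b}(D)$ were closed, the open mapping theorem would
give $u_j$ with $\opa u_j=F_j$ and $\|u_j\|_p\le C\|\delta^bF_j\|_p$. Then \eqref{pair} gives
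$2\pi\lesssim\|u_j\|_p\|\opa S_j\|_{p'}$, which contradicts \eqref{zero}.

\emph{Proof of (ii).} We treat the exponent $p'$ and the degree $n-q+1$, for which
$\tau=\sigma(p,q)$. Let $Y$ be the Banach space of $(n,n-q)$-currents $S$ supported in
$\ol D$ with $\|S\|_*+\|\opa S\|_{p'}<\infty$. Suppose that for each $S\in Y$ there is
$g\in W^{b,p'}(\cb^n)$ supported in $\ol D$ with $\opa g=\opa S$. Apply the open mapping
theorem to the projection $(S,g)\mapsto S$. It gives solutions $g_j$ for $S_j$ with
$\|g_j\|_{W^{b,p'}}\le C\|S_j\|_Y$.

We have $\|\delta^{-b}g_j\|_{p'}\lesssim\|g_j\|_{W^{b,p'}}$. Indeed, for $b>0$ the exterior cone
condition gives $\int_{\cb^n\setminus D}|x-y|^{-2n-bp'}dV(y)\gtrsim\delta(x)^{-bp'}$ for $x\in D$.
Since $F_j$ is exact on $\cb^n$,
$$2\pi=\Big|\int F_j\wedge S_j\Big|=\Big|\int F_j\wedge g_j\Big|
\lesssim\|\delta^bF_j\|_p\,\|S_j\|_Y .$$
This again contradicts \eqref{zero}.
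\end{proof}

\end{document}
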